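\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\SigS}{\Sigma_{\mathrm{S}}}
\newcommand{\SigC}{\Sigma_{\mathrm{C}}}

\begin{document}

\title[Exceptional eigenvalues for Cayley graphs]{Exceptional eigenvalues for
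Cayley graphs of $\SL(2,\FF_p)$ with fixed generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cayley graphs of $\SL(2,\FF_p)$ with respect to a fixed free set of integer
matrices need not be almost Ramanujan. We prove this for the Sanov generators
when $p\equiv1\pmod 3$, and for the generators of the commutator subgroup of
$\SL(2,\ZZ)$ for all large $p$. This disproves the fixed generator case of a
conjecture of Rivin and Sardari.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral gaps for Cayley graphs and main results}

For a finite regular graph $\Gc$, let $\lambda(\Gc)$ be the norm of its
adjacency operator on the functions of mean zero. Along any sequence of
$d$-regular graphs of growing size we have
$\lambda(\Gc)\geq2\sqrt{d-1}-o(1)$, by the Alon--Boppana bound. The sequence is
\emph{almost Ramanujan} if equality holds.

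We study the graphs obtained by reducing a finite symmetric subset $\Sigma$ of
$\SL(2,\ZZ)$ modulo a prime $p$. We write $\Gc_p(\Sigma)$ for the resulting
Cayley graph of $\SL(2,\FF_p)$. We call $\Sigma$ \emph{free} if it consists of a
basis of a nonabelian free group together with the inverses of its elements. Put
\[
R=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Two classical free sets are
\[
\SigS=\{R^{\pm2},L^{\pm2}\}\qquad\text{and}\qquad
\SigC=\{(RL)^{\pm1},(LR)^{\pm1}\}.
\]
The first is the Sanov set, which defines the graphs of large girth of Margulis
\cite{Mar}. The second generates the commutator subgroup of $\SL(2,\ZZ)$. Both
generate $\SL(2,\ZZ/q\ZZ)$ for every $q$ prime to $6$.

Selberg's $\frac3{16}$ theorem \cite{Sel} implies that $\Gc_p(\SigS)$ and
$\Gc_p(\SigC)$ are expanders, and Bourgain and Gamburd \cite{BG} proved the same
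for every free set. How good these expanders are has been debated since the
computations of Lafferty and Rockmore \cite{LR}, who expected that they are not
Ramanujan and asked for the limiting behaviour of the top eigenvalue. Working
with larger primes, Rivin and Sardari \cite[\S1.1 and \S1.3]{RS} conjectured that
this eigenvalue tends to the Ramanujan bound, both for random and for fixed
generators. For fixed generators, freeness is clearly necessary, and their
conjecture reads as follows.

\begin{conj}\label{conj:RS}
If $\Sigma\subset\SL(2,\ZZ)$ is free and has $d$ elements, then
$\lambda(\Gc_p(\Sigma))\to2\sqrt{d-1}$ as $p\to\infty$.
\end{conj}

Golubev and Kamber \cite{GK} describe the almost Ramanujan property of such
families as widely believed and completely open. They single out $\SigS$, and
prove some consequences of the property for its action on $\PP^1(\FF_p)$. As far
as we know, Conjecture \ref{conj:RS} had not been decided for any free set.

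Our main result is that it fails for both classical sets. Recall that
$2\sqrt3=3.464\ldots$

\begin{thm}\label{thm:main}
Let $p$ be a large enough prime. Then $\Gc_p(\SigC)$ has an eigenvalue $\mu$ with
\[
3.49<|\mu|<4
\]
and multiplicity at least $(p+1)/2$. If $p\equiv1\pmod 3$, so does
$\Gc_p(\SigS)$.
\end{thm}

The same phenomenon occurs on projective lines, once the modulus is a square.

\begin{thm}\label{thm:proj}
Let $\Sigma$ be $\SigS$ or $\SigC$. For every large enough prime $p$, the Schreier
graph $\Gc$ of $\Sigma$ acting on $\PP^1(\ZZ/p^2\ZZ)$ satisfies
$\lambda(\Gc)>3.49$.
\end{thm}

If $\Sigma$ is not free, the natural benchmark is the norm $r(\Sigma)$ of
$\sum_{\sigma\in\Sigma}\sigma$ on $\ell^2(\SL(2,\ZZ))$. This benchmark can be missed
by a power of the degree. For a word $w$ in the letters $R,L$, without inverses,
let $\ell(w)$ be the number of $R$'s minus the number of $L$'s. Write
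$\|\cdot\|$ for the Euclidean norm of a matrix, and let $\Sigma(N)$ consist of the
nonempty words $w$ with $\|w\|\leq N$ and $24\mid\ell(w)$, together with their
inverses.

\begin{thm}\label{thm:power}
Let $N$ be large and let $d=\#\Sigma(N)$. Then $d\asymp N^2$ and
$r(\Sigma(N))\ll d^{1/2}\log d$, whereas
\[
d^{3/4}\ll\liminf_{p\to\infty}\lambda(\Gc_p(\Sigma(N)))
\leq\limsup_{p\to\infty}\lambda(\Gc_p(\Sigma(N)))\ll d^{5/6}\log d .
\]
The implied constants are absolute.
\end{thm}

The new part of Theorem \ref{thm:power} is the lower bound. The upper bound is
the argument of Sarnak and Xue \cite{SX}, and it holds for every symmetric set of
$\asymp N^2$ matrices of norm at most $N$. So no bound of that generality can
bring the exponent $\frac56$ below $\frac34$.

\subsection{Strategy of proof}

We use twisted transfer operators, as Calder\'on and Magee \cite{CM} do for congruence
covers of Schottky surfaces. They detect the eigenvalues of a cover through a
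transfer operator twisted by a representation of the finite quotient. They let
this operator take long steps, chosen so that it can be estimated, and they use
the large dimension of the representations of $\SL(2,\FF_p)$. Their estimates are
upper bounds, which exclude eigenvalues. We work with a single
representation and prove lower bounds, which produce eigenvalues.

The representation is the even Weil representation of $\SL(2,\FF_p)$. The theta
series of the Dedekind eta function shows that, up to a character, it contains
better and better copies of one fixed representation $\rho$ of $\PSL(2,\ZZ)$ on
the even functions in $L^2(\RR)$. So it is enough to prove the next statement.

\begin{prop}\label{prop:model}
Let $\Sigma$ be $\SigS$ or $\SigC$. The spectrum of
$\sum_{\sigma\in\Sigma}\rho(\sigma)$ contains a number greater than $3.49$.
\end{prop}

To prove it, we let one step run through a whole cyclic or dihedral subgroup. The
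representation $\rho$ permutes Gaussians up to scalars. Hence the matrix
coefficients of the twisted long-step operator are those of a scalar transfer
operator of weight $\frac12$. That operator is close to having rank one, and a
short computation shows that its resolvent has a pole.

Several ingredients are classical. The theta map is Weil's \cite{Weil}, and Lemma
\ref{lem:bass} is a form of the Ihara--Bass identity \cite{Bass}. The scalar
operators are of Mayer's type \cite{Mayer} and are built from Howe's oscillator
semigroup \cite{Howe}. It is also well known that theta series produce the
eigenvalue $\frac3{16}$ in weight $\frac12$, and their multiplier is behind the
reciprocity obstructions of Rickards and Stange \cite{RiSt}.

\subsection{Application to strong convergence}

Unitary representations $\pi_n$ of a group $\Gamma$ \emph{converge strongly} to the
regular representation if, for all $x\in\CC[\Gamma]$, the norm of $\pi_n(x)$ tends
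to the norm of $x$ on $\ell^2(\Gamma)$. For free groups only random examples are
known, and finding explicit ones is an open problem \cite{Magee}. Congruence
representations are the obvious candidates.

Take for $\Gamma$ the free group generated by $\SigC$. Our proofs show that strong
convergence fails, along every sequence of primes, for the even Weil
representations $\pi_p$ of Subsection \ref{sub:weil}. It therefore fails for the
functions of mean zero on $\SL(2,\FF_p)$. By Theorem \ref{thm:proj}, it also fails
for the functions of mean zero on $\PP^1(\ZZ/p^2\ZZ)$.

\subsection{Further work}

Our argument says nothing about random generators, about $\PP^1(\FF_p)$, or about
$\SigS$ when $p\equiv2\pmod3$. It produces no small eigenvalue of the Laplacian on
a modular curve, so it does not conflict with Selberg's conjecture. The constant
$3.49$ is not optimal.

\subsection{Organization of the article}

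Section \ref{sec:prelim} introduces $\rho$ and relates it to the Weil
representations. Section \ref{sec:transfer} reduces Proposition \ref{prop:model}
to two inequalities for a transfer operator, which are checked in Section
\ref{sec:estimates}. The theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

This section has four parts. We first collect formulas for Gaussians, and then use
them to define $\rho$. The third part compares $\rho$ with the finite Weil
representations. The last contains two counting facts, needed only for Theorem
\ref{thm:power}.

Throughout, $e(t)=e^{2\pi it}$, complex powers are principal, and inner products
are linear in the first variable. For a representation $\pi$ we write
$\pi(\Sigma)=\sum_{\sigma\in\Sigma}\pi(\sigma)$.

\subsection{Gaussians}

Let $\Hc$ be the space of even functions in $L^2(\RR)$. The Fourier transform
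$Ff(\xi)=\int f(x)e(-x\xi)\,dx$ is a self-adjoint involution of $\Hc$. For
$\im u>0$ put $g_u(x)=e(ux^2/2)$. Then
\begin{equation}\label{eq:gauss}
Fg_u=(-iu)^{-1/2}g_{-1/u},\qquad \scal{g_u}{g_v}=(-i(u-\bar v))^{-1/2}.
\end{equation}
If $u$ ranges over a nonempty open set, the $g_u$ span a dense subspace of $\Hc$.
This follows from analytic continuation in $u$ and the injectivity of the Laplace
transform.

For $\re u>0$ put $h_u=g_{iu}=e^{-\pi ux^2}$. Let $X$ be multiplication by
$e^{-\pi x^2}$ and let $Y=FXF$. Both are positive contractions. For $|u|<1$ define
\[
\varphi(u)=2^{1/4}(1+u)^{-1/2}h_{(1-u)/(1+u)}.
\]
By \eqref{eq:gauss} we have $F\varphi(u)=\varphi(-u)$ and
\begin{equation}\label{eq:phi}
\scal{\varphi(u)}{\varphi(v)}=(1-u\bar v)^{-1/2},\qquad
\scal{Y^2\varphi(u)}{\varphi(v)}=(2-u-\bar v)^{-1/2}.
\end{equation}
Write $(1-t)^{-1/2}=\sum_k\beta_kt^k$. The first identity in \eqref{eq:phi} gives
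an orthonormal basis $(\eps_k)_{k\geq0}$ of $\Hc$ such that
\[
\varphi(u)=\sum_{k\geq0}\sqrt{\beta_k}\,u^k\eps_k,\qquad
F\eps_k=(-1)^k\eps_k,\qquad \eps_0=2^{1/4}h_1 .
\]
Let $P_E$ be the orthogonal projection on the span of $\eps_2,\eps_4,\ldots$, and
$P_O$ the one on the span of $\eps_1,\eps_3,\ldots$. From now on $Q$ denotes either
of these two projections.

For $n\geq1$ let $H_n$ have the following symmetric matrix in this basis:
\begin{equation}\label{eq:H}
(H_n)_{mk}=(2n)^{-\frac12-k-m}\binom{k+m}{k}
\frac{\beta_{k+m}}{\sqrt{\beta_k\beta_m}} .
\end{equation}
The binomial series shows that
\begin{equation}\label{eq:Hkernel}
\scal{H_n\varphi(u)}{\varphi(v)}=(2n-u-\bar v)^{-1/2}.
\end{equation}
In particular $H_1=Y^2$.

\begin{lem}\label{lem:schur}
We have $\|H_n\|\leq1$ and $\|QH_nQ\|\leq\frac12n^{-5/2}$. Moreover
$\|XQ\|=\|YQ\|\leq2^{-1/2}$.
\end{lem}

\begin{proof}
Differentiating $(1-t)^{-1/2}$ gives
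$\sum_k\binom{k+m}{m}\beta_{k+m}t^k=\beta_m(1-t)^{-\frac12-m}$. So for $x=\pm1$,
\[
\sum_{k\geq0}(H_1)_{mk}\sqrt{\beta_k}\,x^k=\sqrt{\beta_m}\,(2-x)^{-\frac12-m}.
\]
We apply the Schur test with weights $\sqrt{\beta_k}$. The case $x=1$ gives
$\|H_1\|\leq1$. Summing only over odd $k$, or only over even $k\geq2$, we get
$\sqrt{\beta_m}$ times
\[
\tfrac12\bigl(1-3^{-\frac12-m}\bigr)\qquad\text{or}\qquad
\tfrac12\bigl(1+3^{-\frac12-m}\bigr)-2^{-\frac12-m},
\]
respectively. Both numbers are at most $\frac12$, so $\|QH_1Q\|\leq\frac12$.

The entries of $H_n$ are nonnegative and equal $n^{-\frac12-k-m}(H_1)_{mk}$, which
gives the bounds for all $n$. Finally $\|YQ\|^2=\|QH_1Q\|$, and $Q$ commutes with
$F$.
\end{proof}

\subsection{A representation of the modular group}

\begin{lem}\label{lem:rho}
There is a unitary representation $\rho$ of $\PSL(2,\ZZ)$ on $\Hc$ with
\[
\rho(S)=F,\qquad \rho(R)f(x)=e\Bigl(\frac{x^2}2-\frac1{24}\Bigr)f(x).
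\]
\end{lem}

\begin{proof}
The defining relations are $S^2=(SR)^3=1$, and $F^2=1$ on $\Hc$. By
\eqref{eq:gauss},
\[
F\rho(R)g_u=e(-\tfrac1{24})\,(-i(u+1))^{-1/2}g_{-1/(u+1)}.
\]
The map $u\mapsto-1/(u+1)$ has order three, and the product of $u+1$ along an orbit
is $-1$. So $(F\rho(R))^3$ multiplies every $g_u$ by the same constant. At the
fixed point $u=e(\frac13)$ the displayed factor equals $1$, so the constant is $1$.
\end{proof}

Since $L=SR^{-1}S^{-1}$, we have
\[
\rho(R)g_u=e(-\tfrac1{24})g_{u+1},\qquad
\rho(L)g_u=e(\tfrac1{24})(u+1)^{-1/2}g_{u/(u+1)}.
\]
The operators $X$ and $Y$ act on the $h_u$ by the same formulas, without the roots
of unity. For a word $w=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$
in $R,L$, let $K_w$ be the operator obtained by replacing $R$ with $X$ and $L$ with
$Y$. Such words preserve the open first quadrant. For $u,v$ in that quadrant we get
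\begin{gather}
\rho(w)g_u=e\bigl(-\tfrac{\ell(w)}{24}\bigr)(cu+d)^{-1/2}g_{wu},\qquad
K_wh_u=(cu+d)^{-1/2}h_{wu},\label{eq:words}\\
\scal{Fg_u}{g_v}=(1+u\bar v)^{-1/2}=\scal{Fh_u}{h_v}.\label{eq:wick}
\end{gather}
By continuity these identities also hold at $u=v=1$ for $h$, and at $u=v=i$ for
$g$.

\subsection{Weil representations and the theta map}\label{sub:weil}

Let $q$ be prime to $6$. In this subsection a bar denotes a modular inverse. Put
$\psi(t)=e(\overline{12}\,t/q)$, and define on $\ell^2(\ZZ/q\ZZ)$
\[
F_\psi f(n)=q^{-1/2}\sum_{m\bmod q}\psi(-mn)f(m).
\]
We use the following classical facts; see \cite{Ger} for prime $q$ and \cite{CMS}
for prime powers. We only need $q=p$ and $q=p^2$, and assume from now on that $q$
has one of these forms.

\begin{thm}\label{thm:weil}
There is a unitary representation $\pi_q$ of $\SL(2,\ZZ/q\ZZ)$ on the even
functions on $\ZZ/q\ZZ$ such that $\pi_q(S)$ is a scalar multiple of $F_\psi$ and
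\[
\pi_q(R)f(n)=\psi(\bar2n^2)f(n),\qquad
\pi_q\begin{pmatrix}t&0\\0&\bar t\end{pmatrix}f(n)=\Bigl(\frac tq\Bigr)f(tn),
\]
where $(\frac tq)$ is the Jacobi symbol. For $q=p$ it is irreducible, of dimension
$(p+1)/2$.
\end{thm}

Let $\chi$ be the even primitive real character modulo $12$. For an even Schwartz
function $f$ define an even function on $\ZZ/q\ZZ$ by
\[
\Theta_qf(n)=\sum_{m\equiv n\ (q)}\chi(m)f\bigl(m/\sqrt{12q}\bigr).
\]
The abelianization of $\SL(2,\ZZ)$ is cyclic of order $12$, generated by $R$. Let
$\xi_q$ be the character with $\xi_q(R)=e(\frac{q-1}{24})$. Then
$\xi_q(L)=\xi_q(R)^{-1}$.

\begin{prop}\label{prop:theta}
Let $f$ be an even Schwartz function. For all $\gamma\in\SL(2,\ZZ)$,
\[
\Theta_q\rho(\gamma)f=\xi_q(\gamma)\pi_q(\gamma)\Theta_qf .
\]
Moreover $3(12q)^{-1/2}\|\Theta_qf\|^2\to\|f\|^2$ as $q\to\infty$.
\end{prop}

\begin{proof}
We begin with the norm. In $\|\Theta_qf\|^2$, a pair $m\neq m'$ with
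$m\equiv m'\pmod q$ has $\max(|m|,|m'|)\geq q/2$, so these pairs contribute $o(1)$.
The diagonal is a Riemann sum over four classes modulo $12$, which gives the limit.

If $\chi(m)\neq0$ then $m^2\equiv1\pmod{24}$. Also $\bar q\equiv q\pmod{24}$. So for
$m\equiv n\pmod q$,
\[
e\Bigl(\frac{m^2}{24q}\Bigr)
=e\Bigl(\frac{\bar qm^2}{24}\Bigr)e\Bigl(\frac{\overline{24}\,m^2}q\Bigr)
=e\Bigl(\frac q{24}\Bigr)\psi(\bar2n^2).
\]
This is the claim for $\gamma=R$. Next, Poisson summation gives
\[
\Theta_qFf(n)=\frac1{\sqrt{12q}}\sum_{m\in\ZZ}f\Bigl(\frac m{\sqrt{12q}}\Bigr)
\sum_{\substack{s\bmod12q\\ s\equiv n\ (q)}}\chi(s)\,e\Bigl(-\frac{ms}{12q}\Bigr).
\]
By the Chinese remainder theorem the inner sum is $\psi(-mn)$ times a Gauss sum for
$\chi$, equal to $\sqrt{12}\,\chi(q)\chi(m)$. Thus
$\Theta_qF=\chi(q)F_\psi\Theta_q$.

Since $R$ and $S$ generate $\SL(2,\ZZ)$, the maps $\Theta_q\rho(\gamma)$ and
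$\pi_q(\gamma)\Theta_q$ are proportional for every $\gamma$. As $\Theta_q\neq0$, the
ratio is a character. It agrees with $\xi_q$ at $R$, so it is $\xi_q$.
\end{proof}

When $q=p^2$, let $\mathbf 1_p$ be the indicator function of the multiples of $p$.
It is fixed by $\pi_q(R)$ and by $F_\psi$. So it spans a character that is trivial
at $R$, and hence it is invariant.

\begin{cor}\label{cor:lift}
Let $\Sigma\subset\SL(2,\ZZ)$ be finite and symmetric, let $\lambda$ be in the
spectrum of $\rho(\Sigma)$, and let $\eta>0$. Suppose that $q$ is large enough and
that $\xi_q$ takes a constant value $s=\pm1$ on $\Sigma$. Then $\pi_q(\Sigma)$ has
an eigenvalue within $\eta$ of $s\lambda$. If $q=p^2$, the eigenvector can be taken
orthogonal to $\mathbf 1_p$.
\end{cor}

\begin{proof}
Choose an even Schwartz function $f$ with
$\|(\rho(\Sigma)-\lambda)f\|<\eta\|f\|$. The function $(\rho(\Sigma)-\lambda)f$ is
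again Schwartz. By Proposition \ref{prop:theta}, for large $q$ we have
\[
\|(\pi_q(\Sigma)-s\lambda)\Theta_qf\|<\eta'\|\Theta_qf\|
\]
with a fixed $\eta'<\eta$. The first claim follows because $\pi_q(\Sigma)$ is
self-adjoint.

If $q=p^2$, then
$\scal{\Theta_qf}{\mathbf 1_p}=\sum_k\chi(pk)f(k/\sqrt{12})$ is bounded, while both
vectors have norm $\asymp p^{1/2}$. So we may project $\Theta_qf$ on the invariant
subspace $\mathbf 1_p^\perp$ and argue there.
\end{proof}

\subsection{Counting in $\SL(2,\ZZ)$}

The next bound is due to Sarnak and Xue \cite{SX}. For matrices that are not
triangular it is the lemma of \cite[\S2.4]{CM}, and the triangular ones contribute
$O(T/p+1)$.

\begin{lem}\label{lem:count}
For $T>1$ and $\eta>0$, the number of $\gamma\in\SL(2,\ZZ)$ with
$\gamma\equiv I\pmod p$ and $\|\gamma\|\leq T$ is
$O_\eta\bigl(T^\eta(T^2p^{-3}+Tp^{-1}+1)\bigr)$.
\end{lem}

\begin{lem}\label{lem:paths}
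Let $\Sigma\subset\SL(2,\ZZ)$ consist of matrices of norm at most $N$, where
$N\geq2$. Let $r_k(\gamma)$ be the number of ways to write $\gamma$ as a product of
$k$ elements of $\Sigma$. Then, for an absolute constant $C_0$,
\[
r_k(\gamma)\leq\sqrt2\,(C_0N\log N)^k\|\gamma\|^{-1}.
\]
\end{lem}

\begin{proof}
The hyperbolic distance $t$ from $i$ to $\gamma i$ satisfies
$2\cosh t=\|\gamma\|^2$. Let $g\in\SL(2,\RR)$. The discs of a small fixed radius
about the points $g\sigma i$, $\sigma\in\Sigma$, overlap at most four times. They
lie in the disc of radius $r=2\log N+1$ about $gi$. The integral of $(\im z)^{1/2}$
over the latter is $O(re^{r/2})(\im gi)^{1/2}$, by the standard estimate for the
spherical function. Hence
\[
\sum_{\sigma\in\Sigma}(\im g\sigma i)^{1/2}\leq C_0N\log N\,(\im gi)^{1/2}.
\]
Iterating, $r_k(\gamma)(\im g\gamma i)^{1/2}\leq(C_0N\log N)^k(\im gi)^{1/2}$. Now
take a rotation $g$ about $i$ with $g\gamma i=ie^t$, and use
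$e^t\geq\|\gamma\|^2/2$.
\end{proof}

\section{Transfer operators and eigenvalues}\label{sec:transfer}

In this section $\Sigma$ is $\SigS$ or $\SigC$, and group elements are taken in
$\PSL(2,\ZZ)$. We first express the spectrum of $\rho(\Sigma)$ through a long-step
operator $c_z$. We then give a criterion for finding spectrum in terms of a second
operator $\Cc_z$ with the same matrix coefficients. The last subsection constructs
$\Cc_z$.

\subsection{The long-step operator}

Put $V=RS$. It has order three, and $VS=R$, $V^{-1}S=L$. Define
\[
(s,s')=(R^2,R^{-2})\ \text{ for }\SigS,\qquad
(s,s')=(VSV^{-1},V^{-1}SV)\ \text{ for }\SigC,
\]
and let $B=\rho(s)+\rho(s')$. For $\SigS$ we have $\rho(\Sigma)=B+FBF$. For $\SigC$
we have $sS=RL$ and $s'S=LR$, so $\rho(\Sigma)=BF+FB$. Let $\Pi=(1+F)/2$. In both
cases $\rho(\Sigma)$ commutes with $F$, and it equals $2\Pi B\Pi$ on the range of
$\Pi$.

The group $D$ generated by $s,s'$ is infinite cyclic or infinite dihedral, and its
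Cayley graph is a line. Write $|\gamma|$ for the word length in $D$. For $|z|<1$ put
\begin{equation}\label{eq:c}
c_z=\sum_{\gamma\in D\setminus\{1\}}z^{|\gamma|}\rho(\gamma)
=(1-z^2)(1-zB+z^2)^{-1}-1 .
\end{equation}
The second equality is checked by multiplying the series by $1-zB+z^2$.

\begin{lem}\label{lem:bass}
Let $0<z<1$. If $F-c_z$ is not invertible, then $z^{-1}+3z$ is in the spectrum of
$\rho(\Sigma)$.
\end{lem}

\begin{proof}
The operator $P=1+c_z$ is invertible, and $(F-c_z)P^{-1}=2\Pi P^{-1}-1$. This
operator is block triangular for the decomposition of $\Hc$ into the range and the
kernel of $\Pi$. Its diagonal blocks are
\[
(1-z^2)^{-1}\,\Pi(1-2zB+3z^2)\Pi\qquad\text{and}\qquad-1 .
\]
So the first block is not invertible.
\end{proof}

\subsection{A criterion for a pole}

Let $\Cc_z$ be a power series of bounded operators on $\Hc$, convergent in norm for
$|z|<1$, self-adjoint for real $z$, and with $\Cc_0=0$. We call it a \emph{transfer
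operator for $\Sigma$} if the following holds. There is a set of vectors $y$,
spanning a dense subspace of $\Hc$, for each of which some $x\in\Hc$ satisfies
\begin{equation}\label{eq:same}
\scal{F(c_zF)^kx}{x}=\scal{F(\Cc_zF)^ky}{y}\qquad(k\geq1,\ 0\leq z<1).
\end{equation}

\begin{prop}\label{prop:criterion}
Let $\Cc_z$ be a transfer operator for $\Sigma$, and let $z_1,\kappa\in(0,1)$.
Suppose that
\begin{enumerate}
\item $\|Q\Cc_zQ\|\leq\kappa$ for $0\leq z\leq z_1$ and $Q\in\{P_E,P_O\}$;
\item $\scal{\Cc_{z_1}\eps_0}{\eps_0}>1+\|P_O\Cc_{z_1}\eps_0\|^2/(1-\kappa)$.
\end{enumerate}
Then $z^{-1}+3z$ is in the spectrum of $\rho(\Sigma)$ for some $z\in(0,z_1)$.
\end{prop}

\begin{proof}
Let $0\leq z\leq z_1$. Let $M_z$ be the compression of $F-\Cc_z$ to $\eps_0^\perp$.
For $f\in\eps_0^\perp$ write $f_E=P_Ef$ and $f_O=P_Of$. The cross terms in
$\scal{M_zf}{Ff}$ are purely imaginary, so by (1)
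\begin{equation}\label{eq:coercive}
\re\scal{M_zf}{Ff}=\scal{(1-\Cc_z)f_E}{f_E}+\scal{(1+\Cc_z)f_O}{f_O}
\geq(1-\kappa)\|f\|^2 .
\end{equation}
As $M_z$ is self-adjoint, it is invertible.

Let $b$ be the projection of $\Cc_z\eps_0$ on $\eps_0^\perp$, and put
\[
f=M_z^{-1}b,\qquad \nu_z=\eps_0+f,\qquad
\sigma(z)=1-\scal{\Cc_z\eps_0}{\eps_0}-\scal bf .
\]
These depend real-analytically on $z$, and $(F-\Cc_z)\nu_z=\sigma(z)\eps_0$. Whenever
$\sigma(z)\neq0$, the Schur complement formula gives
\begin{equation}\label{eq:inverse}
\scal{(F-\Cc_z)^{-1}y}{y}=\scal{M_z^{-1}y'}{y'}
+\frac{|\scal y{\nu_z}|^2}{\sigma(z)},
\end{equation}
where $y'$ is the projection of $y$ on $\eps_0^\perp$.

Since $f=Ff+2f_O$, inequality \eqref{eq:coercive} yields
\[
\scal bf\geq(1-\kappa)\|f_O\|^2-2\|b_O\|\,\|f_O\|\geq-\frac{\|b_O\|^2}{1-\kappa}.
\]
So $\sigma(z_1)<0$ by (2), while $\sigma(0)=1$. Let $z_0\in(0,z_1)$ be the first zero
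of $\sigma$. Choose $x,y$ as in \eqref{eq:same} with $\scal y{\nu_{z_0}}\neq0$. Then
\eqref{eq:inverse} is unbounded as $z$ increases to $z_0$.

For small $z$ we have $(F-c_z)^{-1}=\sum_{k\geq0}F(c_zF)^k$, and likewise for
$\Cc_z$. So by \eqref{eq:same} the difference
\[
\scal{(F-c_z)^{-1}x}{x}-\scal{(F-\Cc_z)^{-1}y}{y}
\]
is constant near $z=0$. Suppose that $F-c_z$ were invertible on all of $[0,z_0]$.
Then the difference would be real-analytic on $[0,z_0)$, hence constant there, and
its first term would be bounded. This is a contradiction. So $F-c_z$ fails to be
invertible for some $z\in(0,z_0]$, and Lemma \ref{lem:bass} applies.
\end{proof}

\subsection{The transfer operators of the main proof}

For $n\geq1$ put $\theta_n=\frac\pi4-\frac{n\pi}6$.

\begin{lem}\label{lem:sanov}
A transfer operator for $\SigS$ is given by
\[
\Cc_z=\sum_{n\geq1}z^n\bigl(e^{i\theta_n}H_nF+e^{-i\theta_n}FH_n\bigr).
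\]
\end{lem}

\begin{proof}
The series converges by Lemma \ref{lem:schur}. Put $J_n=e^{i\theta_n}H_nF$ and
$J_{-n}=J_n^*$. Then
\[
\Cc_z=\sum_{n\neq0}z^{|n|}J_n,\qquad c_z=\sum_{n\neq0}z^{|n|}\rho(R^{2n}).
\]
Let $u,v$ lie in the upper half of the open unit disc. By \eqref{eq:gauss} and
\eqref{eq:Hkernel}, for every $n\neq0$,
\begin{equation}\label{eq:onestep}
\scal{\rho(R^{2n})g_u}{g_v}=e^{-in\pi/6}(-i(u+2n-\bar v))^{-1/2}
=\scal{J_n\varphi(u)}{\varphi(v)}.
\end{equation}
Let $j=e^{-in\pi/6}(-i(u+2n))^{-1/2}$ and $u'=-1/(u+2n)$. The point $u'$ is again in
the upper half-disc. The middle term of \eqref{eq:onestep} equals
$j\scal{\varphi(-u')}{\varphi(v)}$, so $J_n\varphi(u)=j\varphi(-u')$. Therefore
\[
FJ_n\varphi(u)=j\varphi(u'),\qquad F\rho(R^{2n})g_u=jg_{u'} .
\]
We apply these two identities $k-1$ times, then \eqref{eq:onestep}, and sum over the
exponents $n$. This gives
\[
\scal{c_z(Fc_z)^{k-1}g_u}{g_u}=\scal{\Cc_z(F\Cc_z)^{k-1}\varphi(u)}{\varphi(u)},
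\]
which is \eqref{eq:same} for $x=Fg_u$ and $y=F\varphi(u)$.
\end{proof}

For $k\geq0$ put
\[
w_k=R(RL)^kL,\qquad w_k'=R(RL)^kR^2 .
\]
We write $\widetilde w$ for the word $w$ with $R$ and $L$ exchanged, so that
$K_{\widetilde w}=FK_wF$.

\begin{lem}\label{lem:comm}
A transfer operator for $\SigC$ is given by $\Cc_z=\Nc_zF$, where
\[
\Nc_z=\sum_{k\geq0}z^{2k+1}\bigl(K_{w_k}+K_{\widetilde w_k}\bigr)
+\sum_{k\geq0}z^{2k+2}\bigl(e^{-i\pi/4}K_{w_k'}+e^{i\pi/4}K_{\widetilde w_k'}\bigr).
\]
\end{lem}

\begin{proof}
The series converges because each $K_w$ is a contraction. The adjoint of $K_w$ is
obtained by reversing $w$. The reverse of $w_k$ is $\widetilde w_k$, and $w_k'$ is a
palindrome. So $\Nc_z^*=F\Nc_zF$ for real $z$, and $\Cc_z$ is self-adjoint.

We have $ss'=R^2V$ and $VR=L$. By induction on $k$,
\[
(ss')^ks\,S=w_k,\qquad (ss')^{k+1}S=w_k' .
\]
Exchanging $s$ and $s'$ replaces $V$ by $V^{-1}$, and so exchanges $R$ and $L$. Hence
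\[
c_zF=\sum_{k\geq0}z^{2k+1}\bigl(\rho(w_k)+\rho(\widetilde w_k)\bigr)
+\sum_{k\geq0}z^{2k+2}\bigl(\rho(w_k')+\rho(\widetilde w_k')\bigr).
\]
Now $\ell(w_k)=0$ and $\ell(w_k')=3$. For $u$ in the open first quadrant,
\eqref{eq:words} and \eqref{eq:wick} give, word by word,
\[
\scal{F(c_zF)^mg_u}{g_u}=\scal{F\Nc_z^mh_u}{h_u}\qquad(m\geq1).
\]
This is \eqref{eq:same} for $x=g_u$ and $y=h_u$.
\end{proof}

\section{The main estimates}\label{sec:estimates}

We now check the two hypotheses of Proposition \ref{prop:criterion} for each of the
transfer operators above. In both cases we take
\[
z_1=0.51 .
\]
The upper bounds used for hypothesis (1) increase with $z$, so it is enough to
evaluate them at $z_1$.

\subsection{The Sanov generators}

\begin{lem}\label{lem:estS}
The operator of Lemma \ref{lem:sanov} satisfies hypotheses \textup{(1)} and
\textup{(2)} with $\kappa=0.58$.
\end{lem}

\begin{proof}
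Since $F$ acts by a sign on the range of $Q$, Lemma \ref{lem:schur} gives
\[
\|Q\Cc_zQ\|\leq\sum_{n\geq1}z^nn^{-5/2}
\leq z_1+\frac{z_1^2}{2^{5/2}}+\frac{z_1^3}{3^{5/2}(1-z_1)}<0.58 .
\]
This is (1). For the rest of the proof let $z=z_1$. By \eqref{eq:H},
\[
\scal{\Cc_z\eps_0}{\eps_0}=\sqrt2\sum_{n\geq1}z^nn^{-1/2}\cos\theta_n .
\]
Up to an error of $10^{-5}$ each, the first ten terms of the sum are
\begin{gather*}
0.49262,\quad0.17765,\quad0.05415,\quad0.00875,\quad-0.00399,\\
-0.00508,\quad-0.00328,\quad-0.00156,\quad-0.00055,\quad-0.00010 .
\end{gather*}
The remaining terms contribute at most $z^{11}/(\sqrt{11}(1-z))<0.0004$ in absolute
value. So the sum exceeds $0.718$, and $\scal{\Cc_z\eps_0}{\eps_0}>1.015$.

For odd $m$, formula \eqref{eq:H} gives
\[
|\scal{\Cc_z\eps_0}{\eps_m}|^2=2\beta_m4^{-m}t_m^2,\qquad
t_m=\sum_{n\geq1}z^nn^{-\frac12-m}\sin\theta_n .
\]
The first term of $t_m$ lies between $0.131$ and $0.132$. The terms with
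$2\leq n\leq7$ are negative, and those with $n\geq8$ contribute at most
$z^88^{-3/2}/(1-z)<0.0005$. All the terms with $n\geq2$ together have absolute value
at most $z^22^{-3/2}/(1-z)<0.19$. Hence $|t_m|\leq0.133$. Since
$\beta_m\leq\frac12$,
\[
\|P_O\Cc_z\eps_0\|^2\leq0.133^2\sum_{m\text{ odd}}4^{-m}<0.0048 .
\]
Finally $0.0048/0.42<0.012<0.015$, which proves (2).
\end{proof}

\subsection{The generators of the commutator subgroup}

\begin{lem}\label{lem:estC}
The operator of Lemma \ref{lem:comm} satisfies hypotheses \textup{(1)} and
\textup{(2)} with $\kappa=\frac12$.
\end{lem}

\begin{proof}
Suppose that the matrix of a word $w$ has row sums $r_1,r_2$. By \eqref{eq:words},
$K_w\eps_0=2^{1/4}r_2^{-1/2}h_{r_1/r_2}$. Using $P_O=(1-F)/2$ we obtain
\begin{equation}\label{eq:rows}
\scal{K_w\eps_0}{\eps_0}=\sqrt{\frac2{r_1+r_2}},\qquad
\|P_OK_w\eps_0\|^2=\frac12\Biggl(\frac1{\sqrt{r_1r_2}}
-\sqrt{\frac2{r_1^2+r_2^2}}\Biggr).
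\end{equation}
The row sums of $w_0,w_1,w_2$ are $(3,2),(7,3),(18,7)$. Those of $w_0',w_1'$ are
$(4,1),(11,4)$.

The operator $K_{w_0}=XY$ has the integral kernel
$k(x,y)=e^{-\pi x^2-\pi(x-y)^2}$. On even functions, the square of its
Hilbert--Schmidt norm is
\[
\frac12\iint\bigl(k(x,y)^2+k(x,y)k(x,-y)\bigr)\,dx\,dy
=\frac14+\frac1{4\sqrt2}<0.4268 .
\]
Hence $\|XY\|<0.654$. The entry $\scal{XY\eps_0}{\eps_0}$ has square $0.4$, so
$\|QXYQ\|<\sqrt{0.0268}<0.164$. Next write
\[
K_{w_k}=X(XY)^kY,\qquad K_{w_k'}=X\cdot(XY)^kX\cdot X .
\]
By Lemma \ref{lem:schur}, both $\|QK_{w_k}Q\|$ and $\|QK_{w_k'}Q\|$ are at most
$\frac12(0.654)^k$. As $QK_{\widetilde w}Q=QK_wQ$, for $z\leq z_1$ we get
\begin{align*}
\|Q\Cc_zQ\|&\leq2z(0.164)+\frac{z^2}{\sqrt2}
+\Bigl(z+\frac{z^2}{\sqrt2}\Bigr)\frac{0.654z^2}{1-0.654z^2}\\
&<0.168+0.184+0.143<\tfrac12 .
\end{align*}
This is (1).

Now let $z=z_1$, and note that $\Cc_z\eps_0=\Nc_z\eps_0$. By \eqref{eq:rows}, every
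power of $z$ has a positive coefficient in $\scal{\Nc_z\eps_0}{\eps_0}$. Keeping the
first five gives
\[
\scal{\Cc_z\eps_0}{\eps_0}\geq
2\sqrt2\Bigl(\frac z{\sqrt5}+\frac{z^3}{\sqrt{10}}+\frac{z^5}5\Bigr)
+2\Bigl(\frac{z^2}{\sqrt5}+\frac{z^4}{\sqrt{15}}\Bigr)>0.783+0.267=1.05 .
\]
Since $P_OK_{\widetilde w}\eps_0=-P_OK_w\eps_0$, the odd powers of $z$ cancel in
$P_O\Nc_z\eps_0$, and
\[
\|P_O\Cc_z\eps_0\|\leq\sqrt2\sum_{k\geq0}z^{2k+2}\|P_OK_{w_k'}\eps_0\| .
\]
For $k=0$, formula \eqref{eq:rows} gives $\|P_OK_{w_0'}\eps_0\|^2<0.08$. For $k\geq1$
the row sums satisfy $r_1r_2\geq44$, which gives the same bound. Therefore
\[
\|P_O\Cc_z\eps_0\|^2\leq0.16\Bigl(\frac{z^2}{1-z^2}\Bigr)^2<0.02 .
\]
As $0.02/(1-\kappa)=0.04<0.05$, hypothesis (2) holds.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We first finish the analysis of $\rho$, and then pass to the finite graphs. The last
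subsection treats the sets $\Sigma(N)$ and does not depend on Sections
\ref{sec:transfer} and \ref{sec:estimates}.

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Proposition \ref{prop:model}]
By Lemmas \ref{lem:estS} and \ref{lem:estC} and Proposition \ref{prop:criterion}, the
spectrum of $\rho(\Sigma)$ contains $z^{-1}+3z$ for some $z\in(0,0.51)$. This function
decreases on $(0,3^{-1/2})$, and its value at $0.51$ is $3.4907\ldots$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The character $\xi_p$ is trivial on $\SigC$. On $\SigS$ it takes the values
$e(\pm\frac{p-1}{12})$. If $p\equiv1\pmod3$, these are both $1$ or both $-1$. So in
the cases of the statement, Proposition \ref{prop:model} and Corollary \ref{cor:lift}
give an eigenvalue $\mu$ of $\pi_p(\Sigma)$ with $|\mu|>3.49$, once $p$ is large.

The representation $\pi_p$ is irreducible of dimension $(p+1)/2$, so it occurs
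$(p+1)/2$ times in the regular representation. This gives the multiplicity. Finally,
the graph is connected, and it is not bipartite because $\SL(2,\FF_p)$ is perfect.
Since $\pi_p$ is nontrivial, $|\mu|<4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:proj}}

Let $q=p^2$, let $G=\SL(2,\ZZ/q\ZZ)$, and let $G_\infty$ be its upper triangular
subgroup, so that $G/G_\infty=\PP^1(\ZZ/q\ZZ)$.

\begin{lem}\label{lem:embed}
The representation $\pi_q$ embeds in $\ell^2(G/G_\infty)$.
\end{lem}

\begin{proof}
Let $\delta_0$ be the point mass at $0$. The Jacobi symbol modulo $p^2$ is trivial, so
$G_\infty$ fixes $\delta_0$ by Theorem \ref{thm:weil}. Thus
$f\mapsto\bigl(gG_\infty\mapsto\scal f{\pi_q(g)\delta_0}\bigr)$ is an equivariant map.
It is injective if the span $W$ of the orbit of $\delta_0$ contains all even
functions.

The space $W$ contains the constant function $F_\psi\delta_0$. Applying powers of $R$,
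it contains every function of $n^2\bmod q$. In particular it contains
$\delta_n+\delta_{-n}$ for every unit $n$. Now let $f$ be even and orthogonal to $W$.
Then both $f$ and $F_\psi f$ are supported on the multiples of $p$. So $f$ is a
multiple of $\mathbf 1_p$. Since $f(0)=0$, we get $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
We have $q\equiv1\pmod{24}$, so $\xi_q$ is trivial. By Proposition \ref{prop:model} and
Corollary \ref{cor:lift}, for large $p$ the operator $\pi_q(\Sigma)$ has an eigenvector
orthogonal to $\mathbf 1_p$ with eigenvalue greater than $3.49$.

The invariant vectors of $\ell^2(G/G_\infty)$ are the constants. By Lemma
\ref{lem:embed}, the invariant vectors of $\pi_q$ are therefore the multiples of
$\mathbf 1_p$. So the embedding sends $\mathbf 1_p^\perp$, which has no invariant
vector, into the functions of mean zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:power}}

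\begin{proof}[Proof of Theorem \ref{thm:power}]
Write $\Sigma=\Sigma(N)$. There are $O(N^2)$ matrices of norm at most $N$ in
$\SL(2,\ZZ)$. The map sending a word in $R,L$ to its pair of row sums is a bijection
onto the coprime pairs of positive integers. So $\gg N^2$ words have norm at most
$N/24$. Multiplying each by a suitable $R^j$ with $0\leq j\leq23$ makes $\ell$
divisible by $24$ and keeps the norm at most $N$. Hence $d\asymp N^2$. By Kesten's
formula and Lemma \ref{lem:paths},
\[
r(\Sigma)=\lim_{k\to\infty}r_{2k}(I)^{1/2k}\leq C_0N\log N\ll d^{1/2}\log d .
\]

We turn to the lower bound. Let
$w=\left(\begin{smallmatrix}a_1&a_2\\a_3&a_4\end{smallmatrix}\right)$ be a word in
$R,L$ that lies in $\Sigma$. We have $\eps_0=2^{1/4}g_i$ and $F\eps_0=\eps_0$. So
\eqref{eq:words} and \eqref{eq:wick} give
\[
\scal{\rho(w)\eps_0}{\eps_0}=\sqrt2\,t^{-1/2},\qquad t=a_1+a_4+i(a_3-a_2).
\]
Here $\re t>0$ and $|t|^2=\|w\|^2+2\leq2N^2$. The real part of this coefficient is
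therefore at least $2^{-1/4}N^{-1/2}$, and the same holds for $w^{-1}$. It follows that
the spectrum of $\rho(\Sigma)$ contains a number that is at least
$2^{-1/4}dN^{-1/2}\gg d^{3/4}$. Every $\xi_p$ is trivial on $\Sigma$, so Corollary
\ref{cor:lift} gives the lower bound.

For the upper bound put $\lambda=\lambda(\Gc_p(\Sigma))$. Every nontrivial irreducible
representation of $\SL(2,\FF_p)$ has dimension at least $(p-1)/2$. Computing the
Hilbert--Schmidt norm of the $k$-th power of the adjacency operator, we get
\[
\frac{p-1}2\,\lambda^{2k}\leq p^3\sum_{\gamma\equiv I\ (p)}r_{2k}(\gamma).
\]
Let $k$ be least with $N^{2k}\geq p^3$. Only matrices of norm at most
$N^{2k}\leq N^2p^3$ contribute. Summing Lemma \ref{lem:count} over dyadic ranges, the
sum of $\|\gamma\|^{-1}$ over those congruent to $I$ is $O_{N,\eta}(p^\eta)$ for every
$\eta>0$. So Lemma \ref{lem:paths} yields
\[
\lambda^{2k}\ll_{N,\eta}p^{2+\eta}(C_0N\log N)^{2k}
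\leq\bigl(C_0N^{1+(2+\eta)/3}\log N\bigr)^{2k}.
\]
Take $2k$-th roots, let $p\to\infty$, and then let $\eta\to0$. We obtain
$\limsup_p\lambda\leq C_0N^{5/3}\log N\ll d^{5/6}\log d$.
\end{proof}

\end{document}
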